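\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title{A crystallographic restriction for shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The extended symmetries of a $\ZZ^d$-shift induce a subgroup of
  $\GL(d,\ZZ)$, its point group. This can be the whole group, even for
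  an aperiodic substitution shift. We show that local rules change the
  picture completely. If the point group of a planar shift of finite
  type contains one hyperbolic matrix, then the shift has periodic
  points, its entropy is a rational multiple of the logarithm of a
  Perron number, and it is either finite or of positive entropy. The
  same holds in every dimension $d\geqslant 2$ when the point group has
  finite index. Hence a planar shift of finite type that is aperiodic,
  or infinite of zero entropy, has a finite or triangular point group.
  We also construct shifts of finite type with point group
  $\GL(2,\ZZ)$ which show that, up to powers and integer factors, every
  Perron number is needed in the statement about entropy.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry group $\cS(\XX)$ of a $\ZZ^d$-shift $\XX$ is the
centraliser of the shift action. Baake, Roberts and Yassawi \cite{BRY}
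proposed to study the normaliser $\cR(\XX)$ as well, whose elements they
called \emph{extended symmetries}. Each of them induces a matrix in
$\GL(d,\ZZ)$, and we call the group of these matrices the \emph{point
group} of $\XX$. The point group of a periodic crystal is finite, because
its symmetries are isometries. An extended symmetry, however, may recode
a configuration after moving it, and there is no evident reason for
finiteness. Indeed, much of the work in the treatment of the chair
tiling and of Ledrappier's shift in \cite{BRY} goes into excluding
matrices of infinite order. That paper ends by asking how far extended
symmetries can help to structure the class of all $\ZZ^d$-shifts.

Finite point groups were later found for the Robinson shift \cite{Bustos}
and for classes of constant-shape substitutions \cite{Cab}. In the other
direction, the shift of the visible lattice points has
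$\cS(\XX)\simeq\ZZ^d$ and point group $\GL(d,\ZZ)$ \cite{BBHLN}. Cabezas
and Petite \cite{CP} showed that $\GL(2,\ZZ)$ also occurs for a minimal,
aperiodic substitution shift; see \cite{GP} for further work on Toeplitz
shifts. So neither a small symmetry group, nor zero entropy, nor a
hierarchical structure forces the point group to be small.

One might expect the same for shifts of finite type, which are famously
flexible when $d\geqslant 2$. They can be aperiodic \cite{Berger,Rob},
they can enforce substitution hierarchies \cite{Mozes}, and their
entropies are all non-negative numbers that are computable from above
\cite{HM}. We show that this flexibility disappears in the presence of
a large point group. Suppose that $d=2$ and that the point group contains
a hyperbolic matrix, or that $d\geqslant 2$ and that the point group has
finite index. Then, by Theorem~\ref{thm:main}, periodic orbits exist and
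approximate every ergodic measure, the entropy is a rational multiple of
the logarithm of a Perron number, and zero entropy occurs only for finite
shifts. No mixing assumption is made, and nothing is assumed about the
way in which the extended symmetries act.

This gives a crystallographic restriction. An aperiodic planar shift of
finite type cannot have both a threefold and a fourfold extended
symmetry. Every infinite planar shift of finite type with zero entropy
has a finite or triangular point group, which places the result on
Ledrappier's shift in a general context. Moreover, no infinite shift of
finite type combines a symmetry group as small as that of the visible
lattice points with a point group as large. For zero entropy, our
restriction is sharp. For aperiodic shifts, we do not decide whether an
infinite triangular group can occur.

The proofs rest on one observation. When an extended symmetry contracts a
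hyperplane, it shrinks an arbitrarily large piece of that hyperplane into
a fixed finite window. Two configurations can thus be joined along the
entire hyperplane as soon as they share one of finitely many `colours'.
The bookkeeping of coding errors resembles that in the theory of
expansive subspaces \cite{BL}. The passage from gluing to periodic points
is familiar from block gluing shifts \cite{BPS}. There, gluing is a
hypothesis, while here it is forced by the symmetry.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:glue}
establishes the gluing property. Its consequences for periods and entropy
follow in Section~\ref{sec:periods}, and those for zero entropy in
Section~\ref{sec:zero}. We prove the main theorem and the crystallographic
restriction in Section~\ref{sec:plane}. Finally, Section~\ref{sec:full}
constructs planar shifts of finite type with full point group.

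\section{Setting and general tools}\label{sec:prelim}

Let $\cA$ be a finite alphabet. The group $\ZZ^d$ acts on $\cA^{\ZZ^d}$
by $(S^vx)_w=x_{v+w}$, and a \emph{shift} is a non-empty, closed and
invariant subset $\XX$. A configuration is \emph{periodic} if its orbit
is finite, and $\XX$ is \emph{aperiodic} if it has no periodic element.

Given a norm on $\RR^d$, let $B_r$ be the set of lattice points of norm
at most $r$. For fixed $s>0$, we call $z\in\cA^{\ZZ^d}$ \emph{admissible
at} $w$ if the pattern $(S^wz)|_{B_s}$ occurs in $\XX$. The shift is
\emph{of finite type} if, for some $s$, it contains all configurations
that are admissible everywhere. This property does not depend on the norm.

An \emph{extended symmetry} with matrix $M\in\GL(d,\ZZ)$ is a
homeomorphism $G$ of $\XX$ with
\[
   G\,S^v\,G^{-1}\,=\,S^{Mv}\qquad\text{for all } v\in\ZZ^d .
\]
The matrices that occur form the \emph{point group} $\cP(\XX)$, which is
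an invariant of topological conjugacy. For a faithful action, it is the
group $\psi(\cR(\XX))\simeq\cR(\XX)/\cS(\XX)$ of \cite{BRY}, but we do
not need faithfulness. Since $(Gx)_{Mv}=(GS^vx)_0$, continuity gives the
following form of the Curtis--Hedlund--Lyndon theorem.

\begin{fact}\label{fact:CHL}
  For each extended symmetry\/ $G$ with matrix\/ $M$, there are\/ $r>0$
  and a map\/ $g\colon\cA^{B_r}\to\cA$ such that\/
  $(Gx)_{Mv}=g\bigl((S^vx)|_{B_r}\bigr)$ for all\/ $x\in\XX$ and\/
  $v\in\ZZ^d$. \qed
\end{fact}

Let $N_{\XX}(F)$ be the number of restrictions of elements of $\XX$ to a
finite set $F$. The entropy $h(\XX)$ is the limit of
$|F|^{-1}\log N_{\XX}(F)$ along any F{\o}lner sequence; see \cite{KL}.
Recall that the lattice points of convex bodies whose inradii tend to
infinity form such a sequence, and that their number is asymptotic to the
volume.

For $v\neq 0$, put $\XX_v=\{x\in\XX\mid S^vx=x\}$. By $h(\XX_v)$, we mean
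the entropy of the action of $\ZZ^d/\ZZ v$ on $\XX_v$, which is an entropy
per site, with $h(\varnothing)=-\infty$. An extended symmetry with matrix
$M$ maps $\XX_v$ onto $\XX_{Mv}$. It intertwines the two actions through
the isomorphism $\ZZ^d/\ZZ v\to\ZZ^d/\ZZ Mv$ induced by $M$, so
\begin{equation}\label{eq:inv}
   h(\XX_{Mv})\,=\,h(\XX_v)\qquad\text{for all } M\in\cP(\XX).
\end{equation}
After a change of basis, $v=me_d$ for some $m\geqslant 1$, and the
following is immediate.

\begin{fact}\label{fact:slice}
  Let\/ $\XX$ be of finite type, $d\geqslant 2$, $v=me_d$ and\/
  $\XX_v\neq\varnothing$. Reading\/ $m$ consecutive symbols in
  direction\/ $e_d$ as one letter turns\/ $\XX_v$ into a\/
  $\ZZ^{d-1}$-shift of finite type with entropy\/ $m\,h(\XX_v)$. Its point
  group contains every\/ $M'$ with\/
  $\mathrm{diag}(M',1)\in\cP(\XX)$. \qed
\end{fact}

A \emph{Perron number} is a real algebraic integer $\geqslant 1$ that
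exceeds the moduli of its other conjugates. The entropy of a
$\ZZ$-shift of finite type is a rational multiple of the logarithm of
such a number \cite{Lind}. Also, each invariant probability measure of
such a shift lies in the closed convex hull of the uniform measures on
periodic orbits; compare \cite{DGS}.

A matrix is \emph{hyperbolic} if it has no eigenvalue of modulus $1$. For
$d\geqslant 2$, we call $M\in\GL(d,\ZZ)$ a \emph{Pisot matrix} if all
eigenvalues but one, counted with multiplicity, lie in the open unit
disc. The remaining eigenvalue $\lambda$ is real, with $|\lambda|>1$. The
\emph{contracted hyperplane} of $M$ is the kernel of a non-zero linear
form $\ell$ with $\ell\circ M=\lambda\ell$. It contains no lattice point
$v\neq 0$, because $M^nv$ would tend to $0$. For $d=2$, the Pisot matrices
are precisely the hyperbolic ones.

\begin{fact}\label{fact:groups}
  A subgroup of\/ $\GL(2,\ZZ)$ without hyperbolic elements is finite, or
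  conjugate in\/ $\GL(2,\ZZ)$ to a group of upper triangular matrices.
\end{fact}

\begin{proof}
  An infinite subgroup has an element of infinite order. If that element
  is not hyperbolic, its square is, after conjugation, a shear
  $U=\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$ with
  $k\neq 0$. For any
  $M=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ in the
  group, the trace of $U^nM$ is $a+e+nkc$. Unless $c=0$, this matrix is
  hyperbolic for large $n$.
\end{proof}

We call the groups of the second kind \emph{triangular}. Their elements of
finite order have order at most $2$. Every finite subgroup is conjugate
to a subgroup of $D_4$ or $D_6$, the symmetry groups of the square and of
the triangular lattice.

\section{Gluing along a contracted hyperplane}\label{sec:glue}

In Sections~\ref{sec:glue}--\ref{sec:zero}, $\XX$ is a $\ZZ^d$-shift of
finite type, and $G$ is an extended symmetry with a Pisot matrix $M$.
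Passing to $G^2$, we may assume $\lambda>1$. Let $E=\ker(\ell)$, and let
$\pi$ be the projection onto $E$ along the eigenline of $\lambda$. Choose
a norm on $E$ and $0<\mu<1$ with $\|Mw\|\leqslant\mu\|w\|$ on $E$, and
extend the norm to $\RR^d$ by
\[
   \|w\|\,=\,\max\bigl\{|\ell(w)|,\|\pi w\|\bigr\}.
\]
The sets $B_r$ now refer to this norm. We fix $s$ as in the definition of
finite type, and a radius $r$ that satisfies Fact~\ref{fact:CHL} for both
$G$ and $G^{-1}$.

\begin{prop}\label{prop:glue}
  There are a constant\/ $c>0$ and a map\/ $\gamma$ from\/ $\XX$ to a
  finite set with the following property. Whenever\/
  $\gamma(x)=\gamma(y)$, some\/ $z\in\XX$ agrees with\/ $x$ on\/
  $\{\ell\leqslant -c\}$ and with\/ $y$ on\/ $\{\ell\geqslant c\}$.
\end{prop}

\begin{proof}
  The local rule of $G^{-1}$ defines a continuous self-map $\Gamma$ of
  the full shift. It agrees with $G^{-1}$ on $\XX$, and $(\Gamma z)_w$
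  depends only on the restriction of $z$ to $Mw+B_r$. We need two
  properties of this map.

  First, $\Gamma$ enlarges regions of admissibility. The set of all $z$
  such that $\Gamma z$ is not admissible at $0$ is compact and disjoint
  from $\XX$. So there is a $\rho$ such that $\Gamma z$ is admissible at
  $w$ whenever $z$ is admissible at all points of $Mw+B_\rho$. Consider
  the tubes $T_R=\{w\in\ZZ^d\mid\|\pi w\|\leqslant R\}$, and fix $R$ with
  $\mu(R+1)+\rho\leqslant R$. For $R'\geqslant R$, one has
  $MT_{R'+1}+B_\rho\subseteq T_{R'}$. Hence,
  \begin{equation}\label{eq:tube}
     z \text{ admissible on } T_{R'}\quad\Longrightarrow\quad
     \Gamma z \text{ admissible on } T_{R'+1}.
  \end{equation}

  Second, $\Gamma$ does not spread differences away from $E$. Put
  $c=r/(\lambda-1)$. If $\ell(w)\leqslant -c$, then
  $\ell\leqslant-\lambda c+r=-c$ on $Mw+B_r$. So, if two configurations
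  agree on $\{\ell\leqslant -c\}$, then so do their images under $\Gamma$.
  The same holds for $\{\ell\geqslant c\}$.

  Now let $Q=B_{R+2s}$, and suppose that $G^nx$ and $G^ny$ agree on $Q$.
  Let $z^{(n)}$ be equal to $G^nx$ on $\{\ell<0\}$ and to $G^ny$ on
  $\{\ell\geqslant 0\}$. For $w\in T_R$, the set $w+B_s$ lies in one of
  these half-spaces if $|\ell(w)|>s$, and in $Q$ otherwise. Thus $z^{(n)}$
  is admissible on $T_R$. By the two properties, $\Gamma^nz^{(n)}$ is
  admissible on $T_{R+n}$, and it agrees with $x$ on
  $\{\ell\leqslant -c\}$ and with $y$ on $\{\ell\geqslant c\}$. If this
  happens for infinitely many $n$, any limit point of these configurations
  is the required element of $\XX$.

  It remains to fix a non-principal ultrafilter on the positive integers,
  and to let $\gamma(x)\in\cA^Q$ be the limit of $(G^nx)|_Q$ along it.
  Equal values of $\gamma$ imply agreement on $Q$ for infinitely many $n$.
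\end{proof}

We call $\gamma(x)$ the \emph{colour} of $x$, and write $K$ for the number
of colours. No regularity of $\gamma$ will be needed. Put $D=2c+2s$. A
\emph{loop} is a triple $(x;p,q)$ with $x\in\XX$ and $p,q\in\ZZ^d$ such
that
\[
   \gamma(S^px)=\gamma(S^qx)\quad\text{and}\quad\ell(q-p)\geqslant D .
\]
Its colour is $\gamma(S^px)$, its \emph{step} is $q-p$, and its
\emph{core} is the set of lattice points with
$\ell(p)+c\leqslant\ell\leqslant\ell(q)-c$.

\begin{lem}\label{lem:loops}
  Let\/ $(x^i;p_i,q_i)$, $i\in\ZZ$, be loops of one colour, with steps\/
  $v_i$, and let\/ $t_i\in\ZZ^d$ satisfy\/ $t_{i+1}=t_i+v_i$. Then, there
  is a\/ $z\in\XX$ such that, for all\/ $i$,
  \[
     z_{t_i+w}\,=\,x^i_{p_i+w}\qquad\text{whenever }\;
     c\leqslant\ell(w)\leqslant\ell(v_i)-c .
  \]
  Moreover, for any loop\/ $(x;p,q)$, some element of\/ $\XX_{q-p}$ agrees
  with\/ $x$ on the core.
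\end{lem}

\begin{proof}
  Let $z^i\in\XX$ be obtained from Proposition~\ref{prop:glue} for the
  pair $S^{q_{i-1}}x^{i-1}$, $S^{p_i}x^i$. Put $z_{t_i+w}=z^i_w$ whenever
  $c-\ell(v_{i-1})\leqslant\ell(w)\leqslant\ell(v_i)-c$. The regions for
  $i$ and $i+1$ overlap in a translate of the core of the $i$th loop, where
  both definitions give the corresponding translate of $x^i$. No other
  regions meet. Each overlap has $\ell$-width at least $2s$, so every
  translate of $B_s$ lies in a single region. Hence $z\in\XX$.

  For the last claim, repeat one loop, take $t_0=p$, and use the same
  $z^i$ for all $i$.
\end{proof}

\section{Periods and entropy}\label{sec:periods}

We will count patterns on the boxes
\[
   F(a,b,L)\,=\,\{w\in\ZZ^d\mid a\leqslant\ell(w)<b,\ \|\pi w\|\leqslant L\}.
\]
As $b-a$ and $L$ tend to infinity, they are F{\o}lner sets, uniformly in
$a$. For $\ell(v)>0$, the layer $\{a\leqslant\ell<a+\ell(v)\}$ is a
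fundamental domain for $\ZZ v$. As $L\to\infty$, the boxes
$F_L=F(a,a+\ell(v),L)$ thus map injectively onto a F{\o}lner sequence of
$\ZZ^d/\ZZ v$, so that
\begin{equation}\label{eq:cyl}
   h(\XX_v)\,=\,\lim_{L\to\infty}\frac{\log N_{\XX_v}(F_L)}{|F_L|}\,.
\end{equation}

\begin{thm}\label{thm:periods}
  Let\/ $\XX$ be a shift of finite type whose point group contains a
  Pisot matrix. Then, there is a\/ $K$ such that the following holds.
  \begin{enumerate}\itemsep=2pt
  \item One has\/ $h(\XX_v)\leqslant h(\XX)$ for all\/ $v\neq 0$.
  \item For every\/ $u\in\ZZ^d\setminus\{0\}$, there is an\/
    $1\leqslant m\leqslant K$ with\/ $h(\XX_{mu})=h(\XX)$. In particular,
    $\XX_{mu}\neq\varnothing$.
  \item Every ergodic measure on\/ $\XX$ is a weak-$*$ limit of invariant
    probability measures, each of which is carried by some\/ $\XX_v$ with\/
    $v\neq 0$.
  \end{enumerate}
\end{thm}

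\begin{proof}
  Write $h=h(\XX)$ and $N=N_{\XX}$. Let $u\neq 0$, where we may assume
  $\ell(u)>0$. Put $u_n=M^nu$ and $b=\ell(u_n)=\lambda^n\ell(u)$. Below,
  $o(1)$ refers to $n\to\infty$ and is uniform in $L\geqslant b$.

  Since $\XX_{u_n}\subseteq\XX$, Eqs.~\eqref{eq:inv} and \eqref{eq:cyl}
  give $h(\XX_u)=h(\XX_{u_n})\leqslant h+o(1)$. This proves (1).

  For (2), let $F^k=F((k-1)b,kb,L)$ and $F=F^1\cup\dots\cup F^K$. For each
  of the $N(F)$ patterns on $F$, choose an $x\in\XX$ that extends it. Two
  of the $K+1$ configurations $S^{iu_n}x$ with $0\leqslant i\leqslant K$
  have the same colour. Once $b\geqslant D$, this yields a loop
  $(x;iu_n,ju_n)$ with $i<j$. One pair $(i,j)$ serves at least $N(F)/K^2$
  of the chosen configurations.

  Let $F'=F^{i+1}\cup\dots\cup F^j$, and let $F''$ be the part of $F'$ in
  the core, so $|F'\setminus F''|=o(1)\,|F'|$. The number of distinct
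  restrictions of these configurations to $F''$ is at least
  \[
     \frac{N(F)}{K^2\,|\cA|^{|F'\setminus F''|}\,
       \prod_{k\leqslant i\text{ or }k>j}N(F^k)}
     \;=\;\exp\bigl((h+o(1))\,|F'|\bigr).
  \]
  By Lemma~\ref{lem:loops}, each of them is the restriction of an element
  of $\XX_{mu_n}$, where $m=j-i$. For fixed $n$, some pair $(i,j)$ is
  obtained for arbitrarily large $L$. For that pair, Eqs.~\eqref{eq:inv}
  and \eqref{eq:cyl} give
  \[
     h(\XX_{mu})\,=\,h(\XX_{mu_n})\,\geqslant\,h-o(1).
  \]
  Some $m\leqslant K$ occurs for infinitely many $n$, and (1) then gives
  equality.

  For (3), fix an ergodic measure $\nu$, finitely many functions that
  depend on finitely many coordinates, and $\varepsilon>0$. By the mean
  ergodic theorem, for large $n$ and any $L\geqslant b$, there is an
  $x\in\XX$ for which the averages of these functions over each $F^k$ are
  within $\varepsilon$ of their integrals. Choose a loop $(x;iu_n,ju_n)$ as
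  before. If $n$ is large, the element of $\XX_{(j-i)u_n}$ from
  Lemma~\ref{lem:loops} has averages over $F'$ within $2\varepsilon$ of the
  integrals. Fix $n$, and let $L\to\infty$ along values that give the same  pair. Any limit of the empirical measures over $F'$ is an invariant
  measure on $\XX_{(j-i)u_n}$, and it approximates $\nu$ to within
  $2\varepsilon$ on the given functions.
\end{proof}

\begin{coro}\label{coro:three}
  If\/ $\ZZ^3$ acts freely on a shift of finite type, every matrix in the
  point group has\/ $1$ or\/ $-1$ as an eigenvalue.
\end{coro}

\begin{proof}
  A non-real pair of eigenvalues on the unit circle forces the third one to
  be $\pm 1$. So, a matrix $M$ without such an eigenvalue is hyperbolic,
  and $M$ or $M^{-1}$ is a Pisot matrix. Theorem~\ref{thm:periods} then
  provides a configuration with a non-zero period.
\end{proof}

\section{Shifts of zero entropy}\label{sec:zero}

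In general, zero entropy does not prevent exponential growth of the number
of patterns along a line. For the expanding direction of $M$, it does.

\begin{lem}\label{lem:tube}
  If\/ $h(\XX)=0$, then\/ $\log N_{\XX}\bigl(F(0,b,R)\bigr)=o(b)$ as\/
  $b\to\infty$, for every\/ $R\geqslant 1$.
\end{lem}

\begin{proof}
  Let $U=F(0,\lambda^nb,R)$. By Fact~\ref{fact:CHL}, applied $n$ times,
  $x|_U$ is determined by the restriction of $G^{-n}x$ to
  $M^{-n}U+\sum_{0\leqslant i<n}M^{-i}B_r$. This set lies in the convex
  body
  \[
     C\,=\,\bigl\{w\in\RR^d\mid -c_1\leqslant\ell(w)\leqslant b+c_1,\
       \|\pi M^nw\|\leqslant R+c_1\bigr\},
  \]
  where $c_1=r\max\{\lambda/(\lambda-1),1/(1-\mu)\}$. Since $|\det(M)|=1$,
  the volume of $C$ is at most $c_2\lambda^nb$ for $b\geqslant 1$, with
  $c_2$ independent of $b$ and $n$. Its inradius is at least
  $\min\{b/2,\mu^{-n}\}$.

  Given $\varepsilon>0$, we can thus fix $b$ so that
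  $\log N_{\XX}(U)\leqslant\varepsilon\lambda^nb$ for all large $n$.
  Monotonicity takes care of the intermediate lengths, at the cost of a
  factor $\lambda$.
\end{proof}

We will use Gallai's theorem \cite[Sec.~2.3]{GRS} in the following form.
For each $K$, there is an $m_0$ such that every colouring of $\ZZ^{d-1}$
with $K$ colours has a monochromatic set
$\{a,a+me_1,\dots,a+me_{d-1}\}$ with $1\leqslant m\leqslant m_0$.

\begin{prop}\label{prop:finite}
  Let\/ $\XX$ be a shift of finite type with zero entropy whose point
  group contains a Pisot matrix. Then, $\XX_v$ is finite for every\/
  $v\neq 0$, and\/ $\XX$ has periodic points.
\end{prop}

\begin{proof}
  Replacing $v$ by a multiple, we may assume $\ell(v)\geqslant D+1$.
  Choose $u_1,\dots,u_{d-1}\in\ZZ^d$ such that
  $|\ell(u_k)|\leqslant 1/m_0$ for all $k$, and such that the convex hull
  $P$ of the vectors $\pm\pi u_k$ contains the ball of radius
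  $3\|\pi v\|+1$ in $E$. To obtain them, apply a high power of $M^{-1}$ to
  lattice vectors whose projections form a basis of $E$.

  The vectors $v,u_1,\dots,u_{d-1}$ are linearly independent. Indeed,
  $v=\sum_k\alpha_ku_k$ together with $\pi v\in P$ would imply
  $\sum_k|\alpha_k|\leqslant 1$, and hence $\ell(v)\leqslant 1$.

  Let $x\in\XX_v$, and give $a\in\ZZ^{d-1}$ the colour of
  $S^{\sum_ka_ku_k}x$. By Gallai's theorem, there are a translate $y$ of $x$
  and an $m\leqslant m_0$ with $\gamma(S^{mu_k}y)=\gamma(y)$ for all $k$.
  We claim that $S^{mu_k}y=y$ for all $k$. Granting this, every element of
  $\XX_v$ has the periods $v$ and $m_0!\,u_k$, so $\XX_v$ is finite. It is
  non-empty for some $v$ by Theorem~\ref{thm:periods}, and then consists of
  periodic points.

  Suppose that $y'=S^{mu_j}y\neq y$ for some $j$. As both configurations
  have the period $v$, they differ at a point $w_0$ with
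  $c\leqslant\ell(w_0)<c+\ell(v)$. We now have the following loops, all of
  colour $\gamma(y)$. The two \emph{free} loops $(y;0,2v)$ and $(y';0,2v)$
  have the same step, and they differ at the point $w_0$ of their core. The
  \emph{steering} loops $(y;0,v+mu_k)$ and $(y;mu_k,v)$ have the steps
  $v\pm mu_k$.

  We concatenate free and steering loops alternately. Each such round has a
  total step $3v\pm mu_k$. Since $-3\pi v\in P\subseteq mP$, the origin is
  a convex combination of the vectors $\pi(3v\pm mu_k)$. We can thus fix a
  sequence of steering loops in which every type occurs with its weight in
  this combination, up to a bounded discrepancy. Then the projections under
  $\pi$ of all partial sums of steps are bounded.

  In every round, either free loop may be used. By Lemma~\ref{lem:loops},
  the choices in the first $n$ rounds produce $2^n$ different patterns of
  $\XX$ on $F(0,c_3n,R)$, where $c_3$ and $R$ do not depend on $n$. This
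  contradicts Lemma~\ref{lem:tube}.
\end{proof}

\begin{thm}\label{thm:zero}
  Let\/ $\XX$ be a\/ $\ZZ^d$-shift of finite type whose point group contains
  $d$ Pisot matrices with contracted hyperplanes that meet only in\/ $0$.
  Then, $\XX$ is finite or has positive entropy.
\end{thm}

\begin{proof}
  Assume $h(\XX)=0$. Let $M_1,\dots,M_d$ be these matrices, squared if
  necessary, and let $\ell_1,\dots,\ell_d$ be their linearly independent
  forms. Let $K$ bound the numbers of colours for all of them, and fix
  $u\neq 0$.

  By Proposition~\ref{prop:finite}, there is a $q\geqslant 1$ such that all
  $\XX_{mu}$ with $1\leqslant m\leqslant K$ lie in the finite set $\YY$ of
  those elements of $\XX$ that are fixed by $q\ZZ^d$. Every extended
  symmetry preserves $\YY$. Therefore,
  \[
     \XX_{mM_k^nu}\subseteq\YY\qquad\text{for all } m\leqslant K,\
     k\leqslant d,\ n\geqslant 0 .
  \]

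  Let $x\in\XX$, and fix $k$ and a large $n$. Among any $K+1$ consecutive
  multiples of $M_k^nu$, two are the end points of a loop in $x$. By
  Lemma~\ref{lem:loops}, $x$ agrees with an element of $\YY$ on its core,
  and the width of the core tends to infinity with $n$. So, for any $W$ and
  each $k$, there is a two-sided sequence of layers
  $\{a\leqslant\ell_k\leqslant a+W\}$, with bounded gaps, on each of which
  $x$ agrees with some element of $\YY$.

  If $W$ is large, any two layers with different $k$ have a fundamental
  domain of $q\ZZ^d$ in common. Consequently, one and the same $y\in\YY$
  serves for all layers. The complement of the layers consists of bounded
  parallelepipeds. For large $W$, no window of the defining local rule meets
  two of them.

  If $x\neq y$, choose a parallelepiped on which they differ. The
  configuration that equals $x$ there and $y$ elsewhere lies in $\XX$, and
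  it is a finite modification of the periodic point $y$. This modification
  can be made or omitted independently at all points of a sufficiently
  sparse sublattice of $q\ZZ^d$, which gives $h(\XX)>0$. Hence $x=y$, and
  $\XX=\YY$ is finite.
\end{proof}

\section{The crystallographic restriction}\label{sec:plane}

We can now combine our results.

\begin{thm}\label{thm:main}
  Let\/ $\XX$ be a\/ $\ZZ^d$-shift of finite type. Assume that\/ $d=2$
  and\/ $\cP(\XX)$ contains a hyperbolic matrix, or that\/ $d\geqslant 2$
  and\/ $\cP(\XX)$ has finite index in\/ $\GL(d,\ZZ)$.
  \begin{enumerate}\itemsep=2pt
  \item The shift has periodic points, and every ergodic measure is a
    weak-$*$ limit of uniform measures on periodic orbits.
  \item Its entropy is a rational multiple of the logarithm of a Perron
    number.
  \item It is finite or has positive entropy.
  \end{enumerate}
\end{thm}

\begin{proof}
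  If $M\in\GL(2,\ZZ)$ is hyperbolic, $M$ and $M^{-1}$ are Pisot matrices
  with different contracted lines. For any $d\geqslant 2$, the companion
  matrix of $t^d-t^{d-1}-\dots-t-1$ is a Pisot matrix \cite{Brauer}. As
  $\GL(d,\ZZ)$ acts irreducibly on $\RR^d$, this matrix has $d$ conjugates
  whose contracted hyperplanes meet only in $0$. A subgroup of finite index
  contains a power of each of them. So, Theorems~\ref{thm:periods} and
  \ref{thm:zero} apply in both cases, and (3) follows.

  For (1) and (2), we use induction on $d$. By Fact~\ref{fact:slice}, each
  non-empty $\XX_v$ is a $\ZZ^{d-1}$-shift of finite type, and its point
  group has finite index when $d\geqslant 3$. By the facts recalled in
  Section~\ref{sec:prelim} if $d=2$, and by induction otherwise, $h(\XX_v)$
  has the form claimed in (2). Likewise, every invariant measure on $\XX_v$
  lies in the closed convex hull of the measures on periodic orbits.

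  Now, Theorem~\ref{thm:periods}(2) gives the second claim, as well as the
  existence of periodic points. By Theorem~\ref{thm:periods}(3), the closed
  convex hull of the measures on periodic orbits contains every ergodic
  measure of $\XX$. Such a measure is an extreme point of this hull, so it
  lies in the closure of the generating set by Milman's theorem.
\end{proof}

Let us call $\XX$ \emph{rigid} if the shifts have finite index in
$\cS(\XX)$. This is the symmetry rigidity of \cite{BRY}. It bounds the
orders of the finite subgroups of $\cS(\XX)$. Hochman \cite{Hoch} proved
that the symmetry group of a shift of finite type with positive entropy
contains every finite group. Hence, a rigid shift of finite type has zero
entropy. With Fact~\ref{fact:groups}, we obtain the following.

\begin{coro}\label{coro:cryst}
  Let\/ $\XX$ be an infinite\/ $\ZZ^d$-shift of finite type, with\/
  $d\geqslant 2$, that is aperiodic, or has zero entropy, or is rigid. Then,
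  $\cP(\XX)$ has infinite index in\/ $\GL(d,\ZZ)$.

  For\/ $d=2$, the point group is finite or triangular. If it contains an
  element of finite order at least\/ $3$, it is conjugate to a subgroup of\/
  $D_4$ or of\/ $D_6$. In particular, it cannot contain both an element of
  order\/ $3$ and one of order\/ $4$. \qed
\end{coro}

\begin{example}
  Ledrappier's shift is of finite type, infinite and of zero entropy, and it
  has an evident extended symmetry of order $3$. Corollary~\ref{coro:cryst}
  shows at once that its point group lies in $D_6$. This replaces the
  discussion of matrices of infinite order in \cite{BRY}.

  Similarly, consider any aperiodic set of square tiles with matching rules
  that is closed under rotation through $\pi/2$. The point group of its shift
  is $C_4$ or $D_4$. For the Robinson tiles, the extended symmetries were
  determined in \cite{Bustos}.  \exend
\end{example}

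\begin{example}
  For zero entropy, the restriction is sharp. A finite group
  $H\subset\GL(2,\ZZ)$ is contained in the point group of the product of the
  $H$-images of Ledrappier's shift.

  For triangular groups, let $\XX\subset\{0,1\}^{\ZZ^2}$ be defined by
  forbidding the horizontal word $10$. Its rows are independent, and it has
  $(L+1)^L$ patterns on an $L\times L$ square. The point group of the product
  of $\XX$ with its mirror image contains all upper triangular matrices in
  $\GL(2,\ZZ)$.

  So, a subgroup of $\GL(2,\ZZ)$ lies in the point group of an infinite shift
  of finite type with zero entropy if and only if it has no hyperbolic
  element.  \exend
\end{example}

\begin{example}
  The hypothesis of finite type cannot be weakened to soficity. For
  $v\in\ZZ^2\setminus\{0\}$, let $x_v$ be the non-zero residue of $2^{-k}v$
  modulo $2\ZZ^2$, where $k$ is maximal with $v\in 2^k\ZZ^2$. Let $x_0$ be any
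  non-zero residue. The orbit closure of $x$ is a minimal, aperiodic shift of
  zero entropy, which is generated by a $2\times 2$ block substitution. As in
  \cite{CP}, every $M\in\GL(2,\ZZ)$ occurs in its point group, through
  $(Gy)_{Mv}=My_v$.

  By Mozes' theorem \cite{Mozes}, this shift is a factor of a shift of finite
  type. Every such cover is aperiodic, and thus has no hyperbolic extended
  symmetry at all. In particular, there is no version of Mozes' theorem that
  preserves extended symmetries.  \exend
\end{example}

\section{Planar shifts with full point group}\label{sec:full}

Full shifts and finite shifts can have the point group $\GL(2,\ZZ)$, so one
might suspect that the entropies in Theorem~\ref{thm:main} involve only
integers. This is far from true.

\begin{thm}\label{thm:Perron}
  For every Perron number\/ $\alpha$, there are integers\/ $k,n\geqslant 1$
  and a planar shift of finite type with point group\/ $\GL(2,\ZZ)$ and
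  entropy\/ $\log(k\alpha^n)$.
\end{thm}

The construction is a set-theoretic form of the lattice models attached to
Frobenius algebras \cite{FHK}. Their independence of the triangulation
becomes an extended symmetry.

\begin{proof}
  Let $\Bbbk=\QQ(\alpha)\subset\RR$, with trace $\tr=\sum_\sigma\sigma$, the
  sum running over the complex embeddings. Let $(\beta_a)_{a\in I}$ be a
  $\QQ$-basis of $\Bbbk$, and $(\beta^*_a)_{a\in I}$ its dual basis for the
  trace form. Then,
  \begin{equation}\label{eq:orth}
     \sum_{a\in I}\sigma(\beta_a)\,\tau(\beta^*_a)\,=\,\delta_{\sigma,\tau}
  \end{equation}
  holds for any two embeddings $\sigma$ and $\tau$.

  We can arrange that all $\beta_a$ and $\beta^*_a$ are positive. Write
  $\Bbbk\otimes\RR=\RR\times V$, with the first factor given by the inclusion.
  The condition says that the basis vectors have positive first components,
  and that $(1,0)$ has positive coordinates in this basis. It is an open
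  condition, and it holds for the vectors $(1,v_a)$, where the $v_a$ are the
  vertices of a simplex around $0\in V$. Since $\Bbbk$ is dense in
  $\Bbbk\otimes\RR$, a suitable basis exists.

  As $\alpha$ dominates its conjugates, we can choose a large $n'$, and then a
  positive integer $k'$, such that for $\xi=\eta=k'\alpha^{n'}$ all the numbers
  \[
     t(a,b,c)\,=\,\tr(\xi\,\beta_a\beta_b\beta_c)\quad\text{and}\quad
     g(a,b)\,=\,\tr(\eta\,\beta^*_a\beta^*_b)
  \]
  are positive integers.

  Triangulate the plane by cutting each unit square along its diagonal in
  direction $e_1+e_2$. A \emph{flag} is a triangle together with one of its
  sides. A configuration consists of the following data.
  \begin{itemize}\itemsep=2pt
  \item Each flag has a label in $I$.
  \item Each triangle has a number from $\{1,\dots,t(a,b,c)\}$, where $a,b,c$
    are the labels of its three flags.
  \item Each edge has a number from $\{1,\dots,g(a,b)\}$, where $a,b$ are the
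    labels of its two flags.
  \end{itemize}
  These configurations form a shift of finite type $\XX$.

  Consider an edge-connected patch with $f$ triangles and $e$ interior edges,
  and prescribe the labels $a_1,\dots,a_j$ of its boundary flags. To count the
  ways to decorate the patch, expand each factor $t$ and $g$ as a sum over
  embeddings, and sum over the interior labels. By Eq.~\eqref{eq:orth}, only
  those terms survive in which all embeddings coincide. The number is thus
  \begin{equation}\label{eq:count}
     \tr\bigl(\xi^f\eta^e\,\beta_{a_1}\cdots\beta_{a_j}\bigr).
  \end{equation}

  On an $L\times L$ torus, the same calculation gives
  $\tr\bigl((\xi^2\eta^3)^{L^2}\bigr)$ configurations. For an $L\times L$
  square, Eq.~\eqref{eq:count} bounds the number of patterns by
  $(\xi^2\eta^3)^{L^2}\exp(O(L))$. Consequently,
  $h(\XX)=\log(\xi^2\eta^3)$, which has the required form.

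  Since $t$ and $g$ are symmetric, every lattice automorphism that preserves
  the triangulation lies in $\cP(\XX)$. This applies to
  $\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

  Next, let $\XX'$ be defined in the same way with the other diagonal. By
  Eq.~\eqref{eq:count}, a unit square with four prescribed boundary labels has
  equally many decorations for the two diagonals. Choose a bijection for each
  quadruple of labels, and apply it in every square. This is a topological
  conjugacy from $\XX$ to $\XX'$. The rotation through $\pi/2$ maps $\XX'$ back
  onto $\XX$, so this rotation lies in $\cP(\XX)$ as well. The three matrices
  generate $\GL(2,\ZZ)$.
\end{proof}

\begin{example}
  The construction works equally well when $t$ and $g$ are non-negative
  integers and $\xi^2\eta^3$ is positive and dominates its conjugates. Let
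  $\varphi$ be the golden ratio, and take the basis $(1,\varphi)$ together with
  $\eta=\xi^{-1}=1+\varphi^2$. Then $g(a,b)=\delta_{a,b}$, while $t$ takes the
  values $1,0,1,1$ when $0,1,2,3$ of the labels refer to $\varphi$.

  So $\XX$ consists of all markings of edges of the triangular lattice in which
  no triangle has exactly one marked side. These are the configurations of the
  Fibonacci string-net model \cite{LW}. They form a shift of finite type with
  point group $\GL(2,\ZZ)$ and entropy $\log\frac{5+\sqrt5}{2}$.  \exend
\end{example}

Two questions remain open. First, Corollary~\ref{coro:cryst} leaves one
possibility for an aperiodic planar shift of finite type to have an infinite
point group, namely through a shear. Since a shear contracts no direction, our
method does not apply, and we know no example. Second,
Theorems~\ref{thm:main} and \ref{thm:Perron} determine the entropies of the
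highly symmetric shifts only up to rational multiples and logarithms of
integers. It would be interesting to know whether the logarithm of an
irrational unit, such as $\log(\varphi)$, can occur.

\end{document}
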